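\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}\newcommand{\eps}{\varepsilon}
\newcommand{\Hs}{\mathcal H^{d-1}}\newcommand{\hh}{\mathfrak h}
\newcommand{\KL}{{\rm KL}}\newcommand{\Var}{{\rm Var}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]

\title{The cost of learning in Bayesian impulse control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An impulse control problem is repeated $N$ times. The response to an impulse depends on an unknown parameter, which can only be learnt by acting. We show that, on average under the prior, not knowing this parameter costs at most $C\log^2N$, and that posterior sampling achieves this bound. The constant does not depend on the dynamics, on the bounded gain or on the set of controls, and no gap or margin condition is required. For finitely many controls with analytic expected gains, we also identify the exact constant of the Bayes-optimal strategy. It has a closed form for Markov decision processes with Dirichlet priors. This extends Lai's theorem from bandits to controlled systems.
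\end{abstract}

\section{Introduction}

A trader discovers the impact of her orders, or their execution time, only by sending them. Baradel, Bouchard and Dang \cite{BBD} model this as an impulse control problem with a prior on an unknown parameter, and characterize the value by a quasi-variational equation on a space of priors. They point out that the final posterior can be carried over to a new control period. Two questions remain. How much is lost, in the long run, compared with a controller who knows the parameter? Can this loss be kept small without solving an equation on a space of priors?

The loss over $N$ periods is called the Bayes regret. For a bandit with one-parameter exponential arms, Lai \cite{Lai} proved that its minimum is equivalent to an explicit multiple of $\log^2N$. Atsidakou et al.~\cite{AKKCS} obtained finite-time bounds of this order for confidence bound rules, and a bound involving the inverse gap for linear bandits. They left the case of posterior sampling open. For controlled systems, the general bounds on the Bayes regret that we know of are of order $\sqrt N$, see e.g.~\cite{ORV} and the recent minimax result \cite{GH}. Logarithmic results exist for a fixed value of the parameter, see e.g.~\cite{BKRMB,BK,GM,GL}. Their constants involve the inverse of the gap between the best controls and the other ones. Such a gap does not exist in general when time, state or action is continuous.

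In this paper, we show that $\log^2N$ is a universal bound. Our assumptions concern only the statistical experiment and the prior. Essentially, each impulse gives regular information on the projection of the parameter on one of finitely many subspaces, and the prior has a bounded density. Then, \emph{for every control problem} with a bounded gain and a bounded number of impulses, posterior sampling has a Bayes regret of at most $C\log^2N$, with the same $C$. This strategy only requires solving the problem with a known parameter. The bound fails if infinitely many subspaces are allowed. We then compute the limit of the minimal Bayes regret divided by $\log^2N$, when the set of controls is finite and the expected gains are analytic. To our knowledge, this limit was not known even for the classical Bayesian Markov decision processes with Dirichlet priors \cite{Martin}.

The main difficulty is that nothing is known about the set of parameters at which the optimal control changes. One therefore cannot integrate a gap-dependent bound against the prior. Moreover, a control may test a given direction of the parameter with an arbitrarily small probability. As in \cite{ORV,RV}, we start from the fact that the true and the sampled parameters are exchangeable. We use it to charge each loss to a single direction, and to the one of the two parameters whose optimal control explores this direction more. What remains is a deterministic quantity which measures the kinks of the value function along lines. We bound it by a covering argument, at all scales of the exploration probability at once.

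Section \ref{s:model} sets up the model and Section \ref{s:results} states the results. The universal bound is proved in Section \ref{s:bound} and the exact asymptotics in Section \ref{s:exact}. Section \ref{s:dir} treats Dirichlet priors.

\section{The repeated impulse problem}\label{s:model}

\subsection{The controlled system}

We call \emph{session} one run of the control problem. In \cite{BBD}, the state follows a known diffusion between impulses. An action $a$ consists of the current time, the current state and the chosen impulse. Its outcome $y$ consists of the end of the latency period and the new state. We only retain the following structure.

Actions and outcomes take values in Borel spaces. If the parameter is $\theta\in\R^d$, the outcome of $a$ has the law $q(y|a,\theta)Q(dy|a)$, where $Q$ is a stochastic kernel and $q$ is Borel. Let $\xi$ be a random element with a known law, for instance a Brownian path, and fix $H\ge1$. A \emph{control} $\phi$ consists of Borel rules
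\[
a_i=\phi_i(\xi,y_1,\dots,y_{i-1}),\quad i\le H,
\]
and of a Borel gain $G^\phi(\xi,y_1,\dots,y_H)\in[0,1]$. A void action, whose outcome does not depend on $\theta$, allows for fewer than $H$ impulses. The set $\Phi$ of admissible controls is an \emph{arbitrary} non-empty set of controls. Dynamics, latencies and non-anticipativity constraints are all encoded in $\Phi$. This covers the model of \cite{BBD} when the number of impulses is bounded and the gain is a bounded function of the controlled path.

\begin{Assumption}[Standing assumption]\label{a:stat}
There are a Borel set $U\subset\R^d$, a finite family $\mathcal E$ of linear subspaces of $\R^d$ and a Borel map $a\mapsto E(a)\in\mathcal E$ such that the following holds.
\begin{enumerate}[\rm(i)]
\item $q(\cdot|a,\theta)$ depends on $\theta$ only through its orthogonal projection $\theta_{E(a)}$ on $E(a)$.
\item $q=\psi^2$, where $\theta\in\R^d\mapsto\psi(\cdot|a,\theta)\in L^2(Q(\cdot|a))$ has a bounded and Lipschitz derivative, uniformly in $a$.
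\item There is $c>0$ for which one of the following conditions holds for all $a$.
\begin{enumerate}[\rm(a)]
\item $U$ is bounded and $\hh_a(\theta,\theta')\ge c|\theta_{E(a)}-\theta'_{E(a)}|$ on $U^2$, where $\hh_a(\theta,\theta')$ is the $L^2$ distance between $\sqrt{q(\cdot|a,\theta)}$ and $\sqrt{q(\cdot|a,\theta')}$.
\item A Borel statistic $Y(a,y)$ satisfies $\E_\theta[e^{\lambda\cdot(Y-\theta_{E(a)})}]\le e^{|\lambda|^2/c}$ for $\lambda\in\R^d$ and $\theta\in U$.
\end{enumerate}
\end{enumerate}
\end{Assumption}

We call $E(a)$ the \emph{type} of $a$. The assumption covers the observation of an impact $\theta_{E(a)}$ in Gaussian noise. It also covers exponential execution times on finitely many venues, with intensities in a compact subset of $(0,\infty)$, censored after a duration chosen in $[\ell_0,T]$ with $\ell_0>0$. Finitely many unknown laws on finite sets are covered as well, see Section \ref{s:dir}.

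\subsection{Bayes regret}

Let $\P^\phi_\theta$ be the law of a session, and set
\[
J(\phi,\theta):=\E^\phi_\theta[G^\phi],\qquad V(\theta):=\sup_{\phi\in\Phi}J(\phi,\theta),\qquad \Delta(\phi,\theta):=V(\theta)-J(\phi,\theta).
\]
We run $N\ge2$ sessions with the same parameter and independent copies of $\xi$. A \emph{strategy} selects the control $\phi^t$ of session $t$ in a countable subset of $\Phi$, using the past observations and possibly an independent randomization. Its regret is
\[
R_N(\theta):=\E_\theta\Big[\sum_{t\le N}\Delta(\phi^t,\theta)\Big].
\]
The unknown parameter $\upsilon$ has a prior density $m$, which vanishes outside $U$ and satisfies
\[
\|m\|_*:=\sum_{k\in\mathbb Z^d}\ \sup_{k+[0,1]^d}m<\infty .
\]
This holds for Gaussian densities and for bounded densities with bounded support. No independence is required. We write $dm$ for $m(\theta)d\theta$. The \emph{Bayes regret} is $\int R_N\,dm$, and $R_N^*$ is its infimum over strategies. The value of the Bayesian problem is thus $N\int Vdm-R^*_N$.

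\subsection{Posterior sampling}

Fix a Borel map $\pi:\R^d\to\Phi$ with countably many values such that $\Delta(\pi(\theta),\theta)\le1/N$ for all $\theta$. It exists because the maps $J(\phi,\cdot)$ are uniformly Lipschitz, see Lemma \ref{l:taylor}. \emph{Posterior sampling} \cite{Strens,Thompson} is the following strategy: before each session, draw $\theta'$ from the current posterior law of $\upsilon$, and use $\pi(\theta')$.

\section{Main results}\label{s:results}

We start with the universal bound.

\begin{Theorem}\label{t:bound}
There is a constant $C$, depending only on $H$ and on the data of Assumption \ref{a:stat}, such that posterior sampling satisfies
\[
\int R_N\,dm\le C\,\|m\|_*\log^2N
\]
for every $N\ge2$, every prior $m$ and every set of controls $\Phi$.
\end{Theorem}

\begin{Remark}\rm
The finiteness of $\mathcal E$ cannot be dropped, as the following variant of \cite{RT} shows. Take $H=1$, $d=2$, and let a unit vector $a$ produce a Bernoulli gain of mean $\frac12+a\cdot\theta$, so that $E(a)=\R a$. Let $\sqrt m$ be smooth and supported near $(\frac14,0)$. The loss of a session is comparable to the squared angle between $a$ and $\theta$. The Fisher information of the session about the argument of $\theta$ is at most a constant times this loss. If $R$ is the Bayes regret, the van Trees inequality then bounds the loss of each session from below by $c/(1+R)$. Hence $R(1+R)\ge cN$.
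\end{Remark}

We now turn to the exact constant. Set $O:=\{m>0\}$ and let $\KL$ denote the Kullback--Leibler divergence.

\begin{Assumption}\label{a:fin}
\begin{enumerate}[\rm(i)]
\item $\Phi$ is finite, $m$ is continuous, Assumption \ref{a:stat}{\rm(iii)(a)} holds, and each $J(\phi,\cdot)$ is real analytic on $O$.
\item $\psi>0$ for $\theta\in O$. Moreover, $\KL(q(\cdot|a,\theta),q(\cdot|a,\theta'))\le(2+o(1))\hh_a(\theta,\theta')^2$ as $|\theta-\theta'|\to0$, uniformly in $a$ and on compact subsets of $O$.
\item The types which some control uses with positive probability span $\R^d$.
\end{enumerate}
\end{Assumption}

Let $E_\phi$ be the sum of the types which $\phi$ uses with positive probability. It does not depend on $\theta\in O$. The Fisher information matrix $I_\phi(\theta)$ of $\P^\phi_\theta$ is continuous on $O$, positive definite on $E_\phi$ and zero on $E_\phi^\perp$.

Let $\Phi(\theta)$ be the set of optimal controls at $\theta$. Let $\Gamma$ be the set of $\theta\in O$ at which two optimal controls have different gradients $\nabla J$, that is, the set of kinks of $V$. By Lemma \ref{l:reg} below, $\Gamma$ is an analytic hypersurface near $\Hs$-almost all of its points, where $\Hs$ is the Hausdorff measure. With $\nu$ a unit normal at such a point, we define
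\begin{align}
c_\phi^\pm&:=\max_{\phi'\in\Phi(\theta)}\pm\nu\cdot\big(\nabla J(\phi',\theta)-\nabla J(\phi,\theta)\big),\qquad\phi\in\Phi(\theta),\nonumber\\
\kappa^\pm(\theta)&:=\inf\Big\{\eta\cdot c^\pm:\ \eta\in\R_+^{\Phi(\theta)},\ I_\eta:=\sum_\phi\eta_\phi I_\phi(\theta)\succeq\nu\nu^\top\Big\}.\label{e:kappa}
\end{align}
This design problem is a local version of the program of Graves and Lai \cite{GL}. Let us explain formally why it appears. At a distance $y$ from $\Gamma$, on the side $\pm$, the control $\phi$ loses $c^\pm_\phi y$ per session. The side has to be identified with an error probability of about $1/(Ny^2)$. This takes $2\eta_\phi\log(Ny^2)/y^2$ sessions of each $\phi$, for some $\eta$ as in \eqref{e:kappa}. The smallest cost is $2\kappa^\pm\log(Ny^2)/y$, whose integral over $[N^{-1/2},1]$ is $\frac12\kappa^\pm\log^2N$.

\begin{Theorem}\label{t:exact}
Let Assumption \ref{a:fin} hold. Then
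\[
\lim_{N\to\infty}\frac{R_N^*}{\log^2N}=\frac12\int_\Gamma(\kappa^++\kappa^-)\,m\,d\Hs<\infty .
\]
\end{Theorem}

The integral can be computed for Markov decision processes. Consider finite layers of states $X_1,\dots,X_{H+1}$, with $|X_1|=1$ and $|X_h|\ge2$ for $h\ge2$. In a state $x\in X_h$, $h\le H$, each of finitely many decisions $\alpha$ earns a known reward and moves the state to $X_{h+1}$ according to an unknown law $p_{x,\alpha}$. A known non-constant reward is paid on $X_{H+1}$. Let $\Phi$ be the set of all deterministic history-dependent policies, and let $V_h\in\R^{X_h}$ be the optimal value when $p$ is known.

\begin{Corollary}\label{c:dir}
Let the $p_{x,\alpha}$ be independent and Dirichlet distributed, with all parameters larger than $1/2$. Let $\bar p_{x,\alpha}$ be their means and $\tau_{x,\alpha}$ the sums of their parameters. Then
\[
\lim_{N\to\infty}\frac{R_N^*}{\log^2N}=\frac12\sum_{h\le H}\ \sum_{x\in X_h}\ \sum_\alpha\tau_{x,\alpha}\,\E\Big[(p_{x,\alpha}-\bar p_{x,\alpha})\cdot V_{h+1}\ \1_{\{\alpha\text{ is optimal at }x\}}\Big].
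\]
\end{Corollary}

\begin{Remark}\rm
For two Bernoulli arms with uniform priors, this gives $\E[p_1\vee p_2]-\frac12=\frac16$, which is Lai's constant. In particular, the order in Theorem \ref{t:bound} is sharp. We do not claim that posterior sampling attains the constant of Theorem \ref{t:exact}.
\end{Remark}

\section{The universal bound}\label{s:bound}

From now on, $L:=\log N$, and $C,c>0$ are constants which may change from line to line. In this section, they do not depend on $N$, $m$ or $\Phi$.

\subsection{Sensitivity and estimation}

Fix linear coordinates $(\theta_j)_{j\le d}$ on $\R^d$. We say that $a$ \emph{probes} $j$ if $\theta_{E(a)}$ depends on $\theta_j$, and we set
\[
u_j(\phi,\theta):=\P^\phi_\theta[\text{some action of the session probes }j].
\]
The probability that no action probes $j$ involves only laws which do not depend on $\theta_j$. Hence $u_j(\phi,\theta)$ does not depend on $\theta_j$.

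\begin{Lemma}\label{l:taylor}
Fix $\phi,\theta,\theta'$. Let $h_j$ be the projection of $\theta'_j-\theta_j$ on $[-1,1]$, $r_j:=|h_j|$ and $D:=\sum_ju_j(\phi,\theta)r_j^2$. Then
\begin{align}
|\partial_jJ(\phi,\theta)|&\le Cu_j(\phi,\theta),\label{e:grad}\\
|J(\phi,\theta')-J(\phi,\theta)-\nabla J(\phi,\theta)\cdot h|&\le CD,\label{e:taylor}\\
u_j(\phi,\theta')&\le2u_j(\phi,\theta)+CD.\label{e:usage}
\end{align}
\end{Lemma}

\begin{proof}
Set $\Xi:=\sum_jr_j^2\1_{\{j\text{ is probed}\}}$, so that $\E^\phi_\theta[\Xi]=D$. Let $q_i,q_i'$ be the densities of the $i$-th outcome under $\theta,\theta'$, and $\hh_i:=\hh_{a_i}(\theta,\theta')$. By Assumption \ref{a:stat}(i)--(ii),
\[
\hh_i^2+\|q_i'-q_i-h\cdot\nabla q_i\|_{L^1}\le C\,\Xi .
\]
Replace the factors of $\prod_i\sqrt{q_i}$ by the $\sqrt{q_i'}$ one at a time, starting from the last one. This bounds the Hellinger distance between $\P^\phi_\theta$ and $\P^\phi_{\theta'}$ by $\sum_i\E^\phi_\theta[\hh_i^2]^{1/2}\le C\sqrt D$, which gives \eqref{e:usage}.

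Let $G_i,G_i'$ be the expected gains given $(\xi,y_1,\dots,y_i)$ under $\theta,\theta'$. The same argument, applied to the remaining actions, gives $|G_i'-G_i|^2\le C\E^\phi_\theta[\Xi|\xi,y_1,\dots,y_i]$. We have
\[
J(\phi,\theta')-J(\phi,\theta)=\sum_i\E^\phi_\theta\Big[\int(q_i'-q_i)G_i'\,dQ\Big].
\]
Since $|q_i'-q_i|\le2\sqrt{q_i}\,|\sqrt{q'_i}-\sqrt{q_i}|+|\sqrt{q'_i}-\sqrt{q_i}|^2$, we also have
\[
\int|q_i'-q_i|\,|G_i'-G_i|\,dQ\le2\hh_i^2+\int q_i|G_i'-G_i|^2dQ .
\]
We may thus replace $G'_i$ by $G_i$, and then $q_i'-q_i$ by $h\cdot\nabla q_i$, with an error of at most $CD$. This proves \eqref{e:taylor} with $\partial_jJ=\sum_i\E^\phi_\theta[\int G_i\,\partial_jq_i\,dQ]$. Finally, $\partial_jq_i=0$ unless $a_i$ probes $j$, which gives \eqref{e:grad}.
\end{proof}

The next estimators are not used by posterior sampling. They only serve in its analysis.

\begin{Lemma}\label{l:est}
For $E\in\mathcal E$ and $k\ge1$, there is a function $\hat\theta_{E,k}$ of the first $k$ actions of type $E$ and of their outcomes such that, for every strategy, $\theta\in U$ and $x\ge0$,
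\[
\P_\theta\big[k\text{ such actions occur and }\sqrt k\,|\hat\theta_{E,k}-\theta_E|\ge x\big]\le Ce^{-cx^2}.
\]
\end{Lemma}

\begin{proof}
In case (b), take the empirical mean of $Y$ and use the exponential supermartingale. In case (a), we follow the testing method of Le Cam and Birg\'e, see \cite{Birge}. Let $\mathcal N$ be a maximal $k^{-1/2}$-separated subset of the projection of $U$ on $E$. Given $b,b'\in\mathcal N$ and an action of type $E$, let $f,f',g$ be the square roots of the densities under $b,b',\theta$. Set $\chi:=(2f'+f)/(2f+f')$, with $0/0:=1$, and $\hh:=\|f-f'\|_2$. Pointwise,
\[
f^2(\chi-1)\le f(f'-f)/3,\qquad|\chi-1|\le1,\qquad2f|\chi-1|\le|f'-f|.
\]
Writing $g^2=f^2+(g-f)^2+2f(g-f)$, we obtain
\[
\int g^2\chi\,dQ\le1-\hh^2/6+\|g-f\|_2^2+\hh\|g-f\|_2\le1-\hh^2/12\quad\text{ if }\|g-f\|_2\le\hh/14 .
\]
Say that $b'$ beats $b$ if the product of the $k$ variables $\chi$ is at least $1$. Exchanging $b$ and $b'$ inverts $\chi$, so one of any two points beats the other. Let $\varrho(b)$ be the largest distance from $b$ to a point which beats it, and let $\hat\theta_{E,k}$ minimize $\varrho$. Then $|\hat\theta_{E,k}-b|\le\varrho(b)$ for all $b\in\mathcal N$.

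Take $b$ closest to $\theta_E$. If $\sqrt k|b'-b|\ge C$, the above bound and Markov's inequality show that $b'$ beats $b$ with probability at most $e^{-ck|b'-b|^2}$. It remains to sum over $b'$, since at most $C(1+x)^d$ points of $\mathcal N$ lie within $x/\sqrt k$ of $b$.
\end{proof}

\subsection{Symmetrization}

We first choose coordinates adapted to what has been observed. We may assume that $\R^d\in\mathcal E$. For each ordering $E_1,\dots,E_p$ of $\mathcal E$, build a basis $(b_j)$ of $\R^d$ by picking vectors in $E_1$, then in $E_2$, and so on, in such a way that those picked in $E_1,\dots,E_i$ span $E_1+\dots+E_i$. The coordinates of this ordering are $\theta_j:=b_j\cdot\theta$. A \emph{direction} is an ordering together with an index $j$. We simply denote it by $j$. There are finitely many directions.

Given a direction $j$, $\theta\in\R^d$, $r>0$ and $\phi'$ in the range of $\pi$, set
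\begin{equation}\label{e:notations}
\begin{gathered}
w:=u_j(\pi(\theta),\theta)+\tfrac1N,\qquad v:=u_j(\phi',\theta)+\tfrac1N,\qquad W:=v\vee w,\\
\ell:=1+\log(W/w),\qquad\rho:=r\sqrt\ell,\qquad\delta:=\partial_jJ(\phi',\theta)-\partial_jJ(\pi(\theta),\theta),
\end{gathered}
\end{equation}
where $\partial_j$ acts on the second argument of $J$. We define, with $\sup\emptyset:=0$,
\[
K_j(\theta,r):=\sup\Big\{\frac{\rho|\delta|}W:\ \phi'\text{ is such that }\Delta(\phi',\theta)\vee\tfrac1N\le\rho|\delta|\Big\}.
\]
It is non-decreasing in $r$.

\begin{Proposition}\label{p:sym}
For every prior $m$ on $U$, posterior sampling satisfies
\[
\int R_N\,dm\le CL^2+C\sum_j\sum_{n=0}^{HN}\sum_{i\ge1}e^{-ci^2}\int K_j\Big(\theta,\frac{Ci}{\sqrt{n+1}}\Big)dm(\theta).
\]
\end{Proposition}

\begin{proof}
Before each session, order the types by decreasing number of past uses, breaking ties in a fixed way. It suffices to fix an ordering, with its coordinates, and to bound the losses on the events $O_t$ that it is the ordering of session $t$.

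\emph{Step 1. Deviations.} Let $n_j=n_j(t)$ be the number of actions before session $t$ which probe $j$. If $b_j$ was picked in $E_i$, only the types $E_i,\dots,E_p$ probe $j$. Hence, on $O_t$, the type $E_i$ has been used at least $n_j/p$ times. Set $\hat\theta_{j,n}:=b_j\cdot\hat\theta_{E_i,\lceil n/p\rceil}$, $\hat\theta_{j,0}:=0$, and
\[
s_{j,n}:=\sqrt{n+1}\,\big(|\hat\theta_{j,n}-\upsilon_j|\wedge1\big),
\]
with $s_{j,n}:=0$ if the estimator never becomes available. By Lemma \ref{l:est}, there is $c_0>0$ such that
\begin{equation}\label{e:tail}
\P[s_{j,n}\ge x\,|\,\upsilon]\le Ce^{-8c_0x^2}.
\end{equation}

Fix $t$ and work on $O_t$. Write $\theta$ for $\upsilon$ and $\theta'$ for the sampled parameter, and set $\phi:=\pi(\theta)$, $\phi':=\pi(\theta')$. Given the past, $\theta$ and $\theta'$ are independent and have the same law. We call a quantity \emph{symmetric} if it is invariant under their exchange. Let $s_j:=s_{j,n_j}$ and let $s_j'$ be the same quantity for $\theta'$. With the notations of Lemma \ref{l:taylor},
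\begin{equation}\label{e:r}
r_j\le(s_j+s'_j)/\sqrt{n_j+1}.
\end{equation}
The event $\Omega_t:=O_t\cap\{\max_j(s_j\vee s_j')^2\le CL\}$ is symmetric. For $C$ large, \eqref{e:tail} and a union bound over $n\le HN$ give $\P[O_t\setminus\Omega_t]\le C/N$. We may therefore restrict to $\Omega_t$.

\emph{Step 2. Second order terms.} Set $D:=\sum_ju_j(\phi',\theta)r_j^2$ and
\[
\gamma:=\max_j\frac{(1+s_j)e^{c_0s_j^2}}{\sqrt{n_j+1}}\ \le\ Z:=\sup_{j,n}\frac{(1+s_{j,n})e^{c_0s_{j,n}^2}}{\sqrt{n+1}} .
\]
Bounding the supremum by a sum of fourth powers, we deduce from \eqref{e:tail} that $\E[Z^4]\le C$.

Given the past, $\theta$ and $\theta'$, session $t$ probes $j$ with probability $u_j(\phi',\theta)$. Moreover, $n_j(t)$ takes distinct values along the sessions which probe $j$. Since $D\le CL\sum_ju_j(\phi',\theta)/(n_j+1)$ on $\Omega_t$, these two facts imply
\begin{equation}\label{e:second}
\sum_t\E[\1_{\Omega_t}(1+\gamma)D]\le CL\,\E[1+Z]\sum_{n\le HN}\frac1{n+1}\le CL^2 .
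\end{equation}
Let $D'$ be the image of $D$ under the exchange, and $\bar D:=\frac1N+D+D'$. By symmetry, $\sum_t\E[\1_{\Omega_t}\bar D]\le CL^2$.

\emph{Step 3. Choice of a direction.} Set $F:=J(\phi',\cdot)-J(\phi,\cdot)$ and $S:=F(\theta')-F(\theta)$. Then $S$ is symmetric and
\begin{equation}\label{e:loss}
\Delta(\phi',\theta)\le S+2/N .
\end{equation}
By \eqref{e:taylor} and \eqref{e:usage}, the remainders in the expansions of $F$ at $\theta$ and at $\theta'$ that we use now are at most $C\bar D$. First, $S\le\sum_j\partial_jF(\theta)h_j+C\bar D$. Next, let $\theta''$ be $\theta'$ with its $j$-th coordinate replaced by $\theta_j$. Expanding $F(\theta')-F(\theta'')$ at $\theta$, and then at $\theta'$, gives
\[
|\partial_jF(\theta)h_j-\partial_jF(\theta')h_j|\le C\bar D .
\]
Hence, for $C_1\ge1$ large enough, $S\le C_1\bar D+\sum_jS\1_{B_j}$, where
\[
B_j:=\big\{C_1\bar D\le S\le4d\,r_j\,(|\partial_jF(\theta)|\wedge|\partial_jF(\theta')|)\big\}
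\]
is symmetric.

\emph{Step 4. Choice of the explorer.} Fix $j$ and use the notations \eqref{e:notations}, so that $\delta=\partial_jF(\theta)$. Set $w':=u_j(\phi',\theta')+\frac1N$ and
\[
A_j:=\big\{w'e^{-c_0s_j'^2}\ge we^{-c_0s_j^2}\big\}.
\]
This event and its image under the exchange cover the whole space. Therefore
\[
\E[S\1_{\Omega_t\cap B_j}]\le2\E[S\1_{\Omega_t\cap B_j\cap A_j}].
\]
We now work on $B_j\cap A_j$. By \eqref{e:grad}, $C_1D\le S\le Cr_jW$, so that $D\le W$ if $C_1$ is large enough. By \eqref{e:usage}, $w'\le2v+CD\le CW$. The definition of $A_j$ gives both $c_0s_j'^2\le c_0s_j^2+\log(w'/w)$ and $w\le e^{c_0s_j^2}w'$. In view of \eqref{e:r}, we obtain
\begin{equation}\label{e:two}
r_j\le C(1+s_j)\sqrt{\frac{\ell}{n_j+1}}\qquad\text{and}\qquad W\le Ce^{c_0s_j^2}(v+D).
\end{equation}

If $D>v$, then $W=w$ and $\ell=1$. Hence $S\le Cr_jW\le C\gamma D$, and this case is covered by \eqref{e:second}.

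If $D\le v$, take $r:=C(1+s_j)/\sqrt{n_j+1}$ with $C$ large. Then $3S\le12d\,r_j|\delta|\le\rho|\delta|$ by \eqref{e:two}. As $S\ge1/N$, \eqref{e:loss} shows that $\phi'$ is admissible in the definition of $K_j(\theta,r)$. Hence
\[
S\le WK_j(\theta,r)\le Cv\,Y_{n_j},\qquad\text{where }\ Y_n:=e^{c_0s_{j,n}^2}K_j\Big(\upsilon,\frac{C(1+s_{j,n})}{\sqrt{n+1}}\Big).
\]
Since $v=u_j(\phi',\theta)+\frac1N$, the counting argument of Step 2 gives
\[
\sum_t\E[\1_{O_t}vY_{n_j(t)}]\le2\sum_{n\le HN}\E[Y_n].
\]
We conclude by conditioning on $\upsilon$, splitting according to $s_{j,n}\in[i-1,i)$ and using \eqref{e:tail}.
\end{proof}

\subsection{An estimate on the kinks of an envelope}

It remains to integrate $K_j$, which is a problem in one real variable. Let $\Lambda:=1+\log(2N)$.

\begin{Lemma}\label{l:kink}
Let $(f_\phi)$ be a uniformly bounded family of $C^1$ functions on $\R$, with weights $w_\phi\in[\frac1N,2]$ such that $|f'_\phi|\le w_\phi$ and $f_\phi'$ is $w_\phi$-Lipschitz. Set $f:=\sup_\phi f_\phi$ and fix $r,\iota>0$. Let $x\mapsto\phi_x$ and $x\mapsto\phi'_x$ be Borel with countably many values, with $f(x)-f_{\phi_x}(x)\le\iota$ on $\R$. Set
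\[
w(x):=w_{\phi_x},\quad W(x):=w(x)\vee w_{\phi'_x},\quad\delta(x):=f'_{\phi'_x}(x)-f'_{\phi_x}(x),
\]
and $\ell:=1+\log(W/w)$, $\rho:=r\sqrt\ell$. If $\iota\vee(f(x)-f_{\phi_x'}(x))\le\rho(x)|\delta(x)|$ on a Borel set $A\subset[0,1]$, then
\[
\int_A\frac{\rho|\delta|}W\,dx\le Cr^2\Lambda,
\]
where $C$ is universal.
\end{Lemma}

\begin{proof}
Set $\eta:=|\delta|/W\le2$. Since $\ell\le\Lambda$, the set $\{\eta\le32\rho\}$ contributes at most $32r^2\Lambda$. By reflection, we may then assume that $\delta>0$ and $\eta>32\rho$ on $A$. For $x\in A$, the interval
\[
I_x:=[x+8\rho(x),\,x+\eta(x)/2]\subset[0,2]
\]
has length at least $\eta(x)/4$. Let $T_x$ be the tangent line of $f_{\phi_x}$ at $x$. For $y\in I_x$, and with $\rho,\delta,W$ evaluated at $x$,
\begin{equation}\label{e:above}
f_{\phi'_x}(y)-\iota-T_x(y)\ge-2\rho\delta+\delta(y-x)-\tfrac W2(y-x)^2\ge\tfrac\delta2(y-x).
\end{equation}
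Let $\lambda(x):=\exp(1+\lceil\log\sqrt{wW}\,\rceil)$. It takes at most $C\Lambda$ values and satisfies
\begin{equation}\label{e:lambda}
\log(\lambda/w)\ge\ell/2,\qquad\lambda/W\le Ce^{-\ell/2}.
\end{equation}
Let $A_1$ be the set of $x\in A$ such that $w(y)\le\lambda(x)$ for some $y\in I_x$, and $A_2:=A\setminus A_1$.

\emph{Step 1. The set $A_1$.} Fix a value $\lambda$ and an integer $i\ge1$. Let $A'$ be the part of $A_1$ where $\lambda(x)=\lambda$ and $\lceil\ell(x)\rceil=i$. The function $f_\lambda:=\sup\{f_\phi:w_\phi\le\lambda\}$ is $\lambda$-Lipschitz, and $\mu:=f_\lambda''+\lambda\,dx$ is a non-negative measure. Hence $\mu([-1,2])\le5\lambda$.

For $x\in A'$, let $y(x):=\inf\{y\in I_x:w(y)\le\lambda\}$. We have $f_\lambda\ge f-\iota$ on $\{w\le\lambda\}$, and thus at $y(x)$ by continuity. Consider the convex function
\[
g(z):=f_\lambda(z)+\tfrac\lambda2(z-x)^2-T_x(z).
\]
It is non-negative because $w(x)\le\lambda$. Moreover, $g(x)\le\iota\le\rho\delta$, and $g(y(x))\ge\frac\delta2(y(x)-x)$ by \eqref{e:above}. Its mean slope is therefore at most $\delta/8$ on $[x-8\rho,x]$ and at least $3\delta/8$ on $[x,y(x)]$. This shows that
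\begin{equation}\label{e:mass}
\delta(x)\le4\mu\big((x-8\rho(x),y(x))\big).
\end{equation}

Fix $z$ and consider the points $x\in A'$ whose interval in \eqref{e:mass} contains $z$. Those larger than $z$ lie within $8r\sqrt i$ of $z$. If $x<\tilde x\le z$ are two of them, then $\tilde x<x+8\rho(x)$. Otherwise, $w(\tilde x)\le\lambda$ would imply $y(x)\le\tilde x\le z$. These points thus form a set of measure at most $16r\sqrt i$. By Fubini's theorem, $\int_{A'}\delta\,dx\le C\lambda r\sqrt i$, and \eqref{e:lambda} gives
\[
\int_{A'}\rho\eta\,dx\le Cr^2\,i\,e^{-i/2}.
\]
The sum over $i$ and $\lambda$ is at most $Cr^2\Lambda$.

\emph{Step 2. The set $A_2$.} Since $\eta(x)\le4|I_x|$,
\[
\int_{A_2}\rho\eta\,dx\le4\int_0^2\int_{A_z}\rho(x)\,dx\,dz,\qquad A_z:=\{x\in A_2:z\in I_x\}.
\]
Fix $z$ and set $b(x):=\inf_{[x,z]}\log w$ for $x\le z$. This function is non-decreasing and its oscillation is at most $\Lambda$. For $x\in A_z$, we have $w>\lambda(x)$ on $[x+8\rho(x),z]$, so that \eqref{e:lambda} gives
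\[
b(x+8\rho(x))-b(x)\ge\ell(x)/2=\rho(x)^2/(2r^2).
\]
By Vitali's lemma, there are disjoint intervals $[x_k,x_k+8\rho(x_k)]$, with $x_k\in A_z$, such that each $[x,x+8\rho(x)]$, $x\in A_z$, meets one of them with $\rho(x)\le2\rho(x_k)$. Hence
\[
\int_{A_z}\rho\,dx\le80\sum_k\rho(x_k)^2\le160\,r^2\Lambda .\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{t:bound}}

Fix a direction $j$ and all coordinates but $\theta_j$. The weights $w_\phi:=u_j(\phi,\theta)+\frac1N$ are constant along this line. By \eqref{e:grad}--\eqref{e:taylor}, the functions $J(\phi,\cdot)/C$ satisfy the conditions of Lemma \ref{l:kink}, with $\iota:=1/(CN)$ and $\phi_x$ given by $\pi$. Where $K_j>0$, choose $\phi'_x$ attaining at least half of the supremum. The lemma bounds the integral of $K_j(\cdot,r)$ over any unit interval of the line by $Cr^2L$. Hence
\[
\int K_j(\theta,r)\,dm(\theta)\le C\|m\|_*r^2L .
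\]
Since $\|m\|_*\ge1$ and $\sum_{n\le HN}(n+1)^{-1}\le CL$, the result follows from Proposition \ref{p:sym}.\qed

\section{Exact asymptotics}\label{s:exact}

In this section, Assumption \ref{a:fin} holds and constants may depend on the whole problem. We first solve the problem near the regular points of $\Gamma$. The remaining parameters are then handled by posterior sampling.

\subsection{Regular points}

We say that $\theta_0\in O$ is \emph{regular} if one of the following holds.
\begin{enumerate}
\item[(R0)] A single control is optimal on a neighbourhood of $\theta_0$.
\item[(R1)] $\theta_0\in\Gamma$, and there is an analytic $f$ near $\theta_0$, with $f(\theta_0)=0$ and $|\nabla f(\theta_0)|=1$, which has the following property. For $\phi,\phi'\in\Phi(\theta_0)$, the difference $J(\phi,\cdot)-J(\phi',\cdot)$ is locally either zero or equal to $f^kg$, with $k\ge1$, $g$ analytic and $g(\theta_0)\ne0$.
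\end{enumerate}

\begin{Lemma}\label{l:reg}
The set $\mathcal R$ of regular points is open. It contains Lebesgue-almost all of $O$ and $\Hs$-almost all of $\Gamma$. Near a point $\theta_0$ satisfying {\rm(R1)}, $\Gamma=\{f=0\}$ and there are controls $\phi^\pm$ which are optimal on $\{\pm f\ge0\}$. One can take $f$ proportional to $J(\phi^+,\cdot)-J(\phi^-,\cdot)$. With $\nu:=\nabla f/|\nabla f|$, the functions $\kappa^\pm$ are finite and continuous on $\Gamma$ near $\theta_0$, and
\begin{equation}\label{e:slope}
\Delta(\phi,\theta)=(c^\pm_\phi(\theta_0)+o(1))|f(\theta)|\quad\text{as }\theta\to\theta_0,\ \pm f(\theta)>0,\quad\text{for }\phi\in\Phi(\theta_0).
\end{equation}
\end{Lemma}

\begin{proof}
(R0) holds outside the zero sets of the differences which are not locally zero, and these sets are Lebesgue-null. The set $\Gamma$ is covered by countably many connected analytic hypersurfaces $\{f=0\}$ with $\nabla f\neq0$. Near each of them, a non-zero difference can be written as $f^kg$, where $k\ge0$ and $g$ does not vanish identically on the hypersurface. The zeros of $g$ on the hypersurface are $\Hs$-null, and (R1) holds at the other points of $\Gamma$.

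Under (R1), each difference has a constant sign on each side of $\{f=0\}$. This gives the openness of $\mathcal R$, the controls $\phi^\pm$ and \eqref{e:slope}. The controls $\phi^\pm$ have the extreme normal slopes, which are distinct, so that $k=1$ for their difference. In particular, $\nu\in E:=\sum_{\phi\in\Phi(\theta_0)}E_\phi$, a space on which $\sum_{\phi\in\Phi(\theta_0)}I_\phi$ is positive definite. Hence $\kappa^\pm<\infty$.

As $\theta\to\theta_0$ along $\Gamma$, $c_\phi^\pm$ and $I_\phi$ are within factors $1+o(1)$ of their values at $\theta_0$. The continuity of $\kappa^\pm$ then follows from $\nu\nu^\top\preceq(1+\eps)\nu'\nu'^\top+(1+\eps^{-1})(\nu-\nu')(\nu-\nu')^\top$.
\end{proof}

We define on $\Gamma$ the measures $\sigma:=m\,\Hs$ and $\gamma:=\frac12(\kappa^++\kappa^-)\sigma$. An open cube $B$ is called \emph{admissible} if $\Hs(\partial B\cap\Gamma)=0$. For an admissible cube close to a point satisfying (R1), the coarea formula gives
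\begin{equation}\label{e:coarea}
\frac1{L^2}\int_{B\cap\{\pm f>0\}}\frac{\log_+(Nf^2)}{|f|}\,dm\ \longrightarrow\ \frac14\int_B\frac{d\sigma}{|\nabla f|}.
\end{equation}
The limit is unchanged if $N$ is replaced by $cN/L^3$ inside the logarithm.

The next two propositions are trivial under (R0). We prove them under (R1), with $\nu,c^\pm,\kappa^\pm,I_\phi$ evaluated at $\theta_0$. Since $\kappa^\pm$ and $\nabla f$ are continuous, it suffices to obtain the constant $\frac12(\kappa^++\kappa^-)\sigma(B)$ up to an error $O(\eps)\sigma(B)$.

\subsection{Local lower bound}

The argument is a change of measure, as in \cite{GL,Lai}.

\begin{Proposition}\label{p:low}
Fix $\theta_0\in\mathcal R$ and $\eps>0$. For every admissible cube $B$ in a small enough neighbourhood of $\theta_0$, and every sequence of strategies with $\int R_Ndm=O(L^2)$,
\[
\liminf_NL^{-2}\int_BR_N\,dm\ge\gamma(B)-\eps\sigma(B).
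\]
\end{Proposition}

\begin{proof}
We treat the side $\{f>0\}$, and may assume that $\kappa^+>0$. Fix $\kappa\in(0,\kappa^+)$ close to $\kappa^+$.

\emph{Step 1. Finitely many alternatives.} Set $\Phi_0:=\{\phi\in\Phi(\theta_0):c^+_\phi=0\}$ and
\[
\mathcal A:=\{h\in\R^d:\ \nu\cdot h=1,\ h\perp E_\phi\text{ for }\phi\in\Phi_0\}.
\]
Let $\eta\ge0$ satisfy $\eta\cdot c^+\le\kappa$. For $\iota>0$ small and any $M>0$, the vector $\eta^M:=(1+\iota)\eta+\iota\1+M\1_{\Phi_0}$ costs less than $\kappa^+$. It therefore violates the constraint in \eqref{e:kappa}: some $h_M\in E$ satisfies $\nu\cdot h_M=1$ and $h_M^\top I_{\eta^M}h_M<1$. The family $(h_M)$ is bounded. Any limit point $h$, as $M\to\infty$, belongs to $\mathcal A$ and satisfies $h^\top I_\eta h<1$.

For $h\in\mathcal A$, $h^\top I_\eta h$ does not depend on $(\eta_\phi)_{\phi\in\Phi_0}$. By compactness and homogeneity, there is thus a finite set $\mathcal A_0\subset\mathcal A$ such that
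\begin{equation}\label{e:dual}
\min_{h\in\mathcal A_0}h^\top I_\eta h\le\eta\cdot c^+/\kappa\quad\text{for all }\eta\ge0 .
\end{equation}

\emph{Step 2. Change of measure.} Let $\theta$ be close to $\theta_0$ with $y:=f(\theta)>0$. For $h\in\mathcal A_0$, set $\theta^h:=\theta-(1+\eps)yh$. Then $f(\theta^h)\le-\eps y/2$. The map $\theta\mapsto\theta^h$ is a local diffeomorphism, because its Jacobian at $\theta_0$ is $-\eps$.

Let $n_\phi$ be the expected number of sessions which use $\phi$ under $\theta$. The divergence between the laws of the whole experiment under $\theta$ and $\theta^h$ is $k_h:=\sum_\phi n_\phi\KL(\P^\phi_\theta,\P^\phi_{\theta^h})$. The terms with $\phi\in\Phi_0$ vanish. For the other ones, Assumption \ref{a:fin}(ii) gives
\[
\KL(\P^\phi_\theta,\P^\phi_{\theta^h})\le\tfrac12(1+\eps)^2y^2\,(h^\top I_\phi h+o(1))\quad\text{as }\theta\to\theta_0 .
\]
Controls outside $\Phi(\theta_0)$ lose at least a constant per session. Combining this with \eqref{e:slope} and \eqref{e:dual}, we get, near $\theta_0$,
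\begin{equation}\label{e:kl}
\min_{h\in\mathcal A_0}k_h\le(1+\eps)^3\,y\,R_N(\theta)/(2\kappa).
\end{equation}

Let $A$ be the event that at least $N/2$ sessions use a control outside $\Phi_0$. These controls lose at least $cy$ under $\theta$, while those of $\Phi_0$ lose at least $cy$ under $\theta^h$. The Bretagnolle--Huber inequality $P[A]+P'[A^c]\ge\frac12e^{-\KL(P,P')}$, see \cite[Theorem 14.2]{LS}, yields
\[
R_N(\theta)+R_N(\theta^h)\ge cNy\,e^{-k_h}.
\]
Call $\theta$ good if the left-hand side is at most $L^3/y$ for all $h\in\mathcal A_0$. By \eqref{e:kl}, a good $\theta$ satisfies
\[
R_N(\theta)\ge\frac{2\kappa}{(1+\eps)^3}\,\frac{\log_+(cNy^2/L^3)}y .
\]
Since $m$ is bounded from below near $\theta_0$ and $\int R_Ndm=O(L^2)$, the integral of $1/y$ over the other points is $O(1/L)$. We conclude with \eqref{e:coarea}.
\end{proof}

\subsection{Local upper bound}

\begin{Proposition}\label{p:up}
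Fix $\theta_0\in\mathcal R$ and $\eps\in(0,\frac14)$. There is a sequence of strategies such that, for every admissible cube $B$ in a small enough neighbourhood of $\theta_0$,
\[
\limsup_NL^{-2}\int_BR_N\,dm\le\gamma(B)+\eps\sigma(B).
\]
\end{Proposition}

\begin{proof}
\emph{Step 1. Efficient estimation of $f$.} For each sign, choose $\eta$ as in \eqref{e:kappa}, with positive rational entries and $\eta\cdot c^\pm\le\kappa^\pm+\eps$. Choose $b$ such that $b\eta$ has integer entries. A round consists of $b\eta_\phi$ sessions of each $\phi\in\Phi(\theta_0)$. Near $\theta_0$, its law and $f$ depend only on $\theta_E$. Its Fisher information at $\theta_0$ is $bI_\eta$, which is invertible on $E$.

Let $Y$ be a bounded truncation of the $E$-valued score of a round at $\theta_0$. By Lemma \ref{l:taylor}, $M(\theta):=\E_\theta[Y]$ is $C^1$. As the truncation is removed, both $\nabla M(\theta_0)$ and the covariance of $Y$ tend to $bI_\eta$. By the inverse function theorem, $f=g\circ M$ near $\theta_0$, with $g$ of class $C^1$. Since $\nu^\top I_\eta^{-1}\nu\le1$, we can fix $Y$ such that
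\[
\Var_\theta\big(\nabla g(M(\theta_0))\cdot Y\big)\le(1+\eps)/b\quad\text{near }\theta_0 .
\]
After a modification outside a small ball, $g$ differs from its tangent at $M(\theta_0)$ by a function with an arbitrarily small Lipschitz constant.

A \emph{test of size $n$} consists of $\lceil n/b\rceil$ new rounds, and returns the value $\hat f$ of $g$ at the empirical mean of $Y$. We apply Bernstein's inequality to the tangent and Hoeffding's inequality to the remainder. This gives $x_0>0$ such that, for $\theta$ near $\theta_0$,
\begin{equation}\label{e:bern}
\P_\theta[|\hat f-f(\theta)|\ge x]\le Ce^{-(1-2\eps)nx^2/2},\qquad0<x\le x_0 .
\end{equation}
Set $y:=|f(\theta)|$. By \eqref{e:slope}, a test costs at most $C(n+b)y$. If its sign is that of $f(\theta)$, it costs at most $(n+b)(\kappa^\pm+2\eps)y$.

\emph{Step 2. The strategy.} We go through the $O(L)$ levels $x=\frac{x_0}2(1-\eps)^l$, $l\ge0$, for which $Nx^2\ge L$. At level $x$, we run a \emph{screening} test of size $\sqrt L/x^2$ and of sign $+$. If it returns $|\hat f|\ge x$, with sign $\pm$, we run a \emph{confirmation} test of sign $\pm$ and of size
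\[
2(1-2\eps)^{-3}\log(Nx^2)/x^2 .
\]
If the latter returns $\pm\hat f\ge(1-2\eps)x$, we commit to $\phi^\pm$ for all remaining sessions. In all other cases, we move to the next level. After the last level, we use $\phi^+$. Everything stops after $N$ sessions.

\emph{Step 3. Its regret.} We may assume that $y\le x_0/4$. Since $R_N\le CNy$, the region $Ny^2\le4L$ contributes $O(L)$. Let $Ny^2>4L$.

By \eqref{e:bern}, a commitment to the wrong sign at level $x$ has probability at most
\[
C(Nx^2)^{-(1+y/x)^2}\le C(Nx^2)^{-1}e^{-y/x}.
\]
It costs at most $CNy$. The product has a bounded integral in $y$, so that all levels together contribute $O(L)$.

At a level $x>y/(1-\eps)$, a confirmation starts with probability at most $Ce^{-c\sqrt L}$. These levels therefore cost at most $C\sqrt L/y$ in total.

We call the other levels late. There are at least three of them. At a late level, the tests have errors smaller than $\eps x$, except with a conditional probability of at most $p_N:=Ce^{-c\sqrt L}+CL^{-\eps^2}$, which tends to $0$. When the errors are this small, a confirmation has the right sign and leads to a commitment. From the third late level on, $y\ge(1+\eps)x$ and the confirmation does start.

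Hence, with probability at least $1-3p_N$, we pay for at most three late screenings and for one confirmation, which has the right sign and a level $x\ge(1-\eps)^2y$. The $(3+i)$-th late level is reached with probability at most $p_N^i$. The $i$-th late level costs at most $C(1-\eps)^{-2i}L/y$. For the last level, this includes the final use of $\phi^+$, because $N\le CL/x^2$ there. Up to terms whose integral is $O(L)$, we obtain
\[
R_N(\theta)\le\frac{(2\kappa^\pm+O(\eps))\log(Ny^2)+o(L)}y\quad\text{on }\{\pm f>0,\ Ny^2>4L\},
\]
uniformly. We conclude with \eqref{e:coarea}.
\end{proof}

\subsection{The remaining parameters}

\begin{Lemma}\label{l:rest}
There is a finite measure $\bar\mu$, carried by $\mathcal R$, with the following property. If $D$ is compact with $\int_Ddm>0$, then posterior sampling for the prior $m$ conditioned on $D$ satisfies
\[
\limsup_NL^{-2}\int_DR_N\,dm\le\bar\mu(D).
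\]
\end{Lemma}

\begin{proof}
As $\Phi$ is finite, we take $\pi$ exactly optimal. Fix a direction $j$ and two controls $\phi,\phi'$. Along each line in this direction, set
\[
g:=\frac{J(\phi',\cdot)-J(\phi,\cdot)}{C\,(u_j(\phi,\cdot)\vee u_j(\phi',\cdot))},\qquad0/0:=0,
\]
where $C$ is such that $|g'|\le1$ and $g'$ is $1$-Lipschitz. With $\rho:=r\sqrt\Lambda$, we have
\[
K_j(\cdot,r)\le C\rho^2\sum_{\phi,\phi'}k_\rho,\qquad k_\rho:=\rho^{-1}|g'|\,\1_{\{|g|\le\rho|g'|,\ \Delta(\phi,\cdot)=0\}}.
\]
Let $\mu$ be the measure obtained by putting the mass $|g'|$ at each zero of $g$ and integrating over the lines. By Rolle's theorem, $|g'|$ at a simple zero is at most the distance to any other zero. Hence $\mu$ is locally finite. It vanishes on $\Hs$-null sets, since these meet almost no line.

Where $|g'|\le4\rho$, we have $k_\rho\le4$. At any other point $x$ of a line with $k_\rho(x)>0$, there is a zero $x_*$ of $g$ within $2\rho$ of $x$, with $|g'(x)|\le2|g'(x_*)|$ and $\Delta(\phi,x_*)\le C\rho$. It follows that $\int_Dk_\rho\,dm$ is bounded in $\rho>0$. By dominated convergence, it also follows that
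\[
\limsup_{\rho\to0}\int_Dk_\rho\,dm\le4\int_Ddm+C\int_{D\cap\Gamma}m\,d\mu .
\]
We now apply Proposition \ref{p:sym} to the conditioned prior, and multiply by $\int_Ddm$. The terms $n\le L^2$ contribute $O(L\log L)$. For each $i$, $\rho\to0$ uniformly in $n>L^2$. The result follows, with $\bar\mu$ a multiple of $dm+\sum_{j,\phi,\phi'}m\1_\Gamma\,d\mu$. This measure is carried by $\mathcal R$, by Lemma \ref{l:reg}.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{t:exact}}

Fix $\eps>0$, a compact set $K\subset\mathcal R$ and a compact neighbourhood $K'\subset\mathcal R$ of $K$. Note that $\sigma(K')<\infty$. Take a grid whose faces are null for $\bar\mu$ and $\sigma$, and let $B_1,\dots,B_l$ be its open cubes whose closures meet $K$. If the grid is fine enough, they lie in $K'$ and Propositions \ref{p:low} and \ref{p:up} apply to each of them.

By Theorem \ref{t:bound}, Proposition \ref{p:low} applies to strategies whose Bayes regret is at most $R_N^*+1$. Hence $\liminf R^*_N/L^2\ge\gamma(K)-\eps\sigma(K')$. Letting $\eps\to0$ and then $K\uparrow\mathcal R$ gives the lower bound. It also shows that $\gamma(\Gamma)<\infty$.

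For the upper bound, let $B_i^\iota$ be the set of points at a distance larger than $\iota$ from the complement of $B_i$, and $D:=\bar O\setminus\bigcup_iB_i^{2\iota}$. For $\iota>0$ small, $\bar\mu(D)\le\bar\mu(K^c)+\eps$.

We first use each control $\lceil L^{3/2}\rceil$ times. Suppose that each type of Assumption \ref{a:fin}(iii) has then occurred at least $k:=\lceil L^{5/4}\rceil$ times. We compute an estimator $\hat\theta$ by applying to the $\hat\theta_{E,k}$ a fixed linear map which recovers $\theta$ from the $\theta_E$. If $\hat\theta\in B_i^\iota$, we start the strategy of Proposition \ref{p:up} for $B_i$. In all other cases, we start that of Lemma \ref{l:rest}. The data of the first phase are not used again.

By Lemma \ref{l:est}, a parameter outside $B_i$ leads to the strategy of $B_i$ with probability $o(1/N)$, uniformly. On $K'$, each of the above types occurs under some control with a probability bounded from below. By Hoeffding's inequality and Lemma \ref{l:est}, a parameter in $B_i^{2\iota}$ thus leads to the strategy of $B_i$ with probability $1-o(1/N)$. As losses are non-negative, we obtain
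\[
\limsup_NR_N^*/L^2\le\gamma(\Gamma)+\eps\sigma(K')+\bar\mu(K^c)+\eps .
\]
It remains to let $\eps\to0$ and then $K\uparrow\mathcal R$.\qed

\section{The constant for Dirichlet priors}\label{s:dir}

\begin{proof}[Proof of Corollary \ref{c:dir}]
\emph{Step 1. The assumptions.} By an affine change, we may assume that the gain lies in $[0,1]$. We parameterize each vector $\sqrt{p_{x,\alpha}}$ by its own block $\vartheta$ of coordinates, through
\[
\psi(\vartheta):=\frac{(2\vartheta,\,1-|\vartheta|^2)}{1+|\vartheta|^2},\qquad\text{with }\vartheta\ge0,\ |\vartheta|\le1\text{ on }U .
\]
A Dirichlet law with parameters $(\beta_y)$ has a density proportional to $\prod_y\psi_y^{2\beta_y-1}$ on the positive orthant of the sphere. Hence $m$ is continuous, and Assumptions \ref{a:stat} and \ref{a:fin} hold. Let $V_h(x,\alpha)$ be the reward of $\alpha$ plus $p_{x,\alpha}\cdot V_{h+1}$. By backward induction, $V_h$ is almost surely non-constant for $h\ge2$.

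\emph{Step 2. The design problem.} Let $\theta_0\in\Gamma$ be regular. Consider the finitely many polynomials in $p$ which give the values of the Markov policies from each state and decision. As in Lemma \ref{l:reg}, after removing an $\Hs$-null set, any equality between two of them which holds at $\theta_0$ holds on $\Gamma$ near $\theta_0$. Let $h$ be the last layer in which a state $x$ has two optimal decisions $\alpha,\alpha'$.

Suppose first that $V_{h+1}$ is constant at $\theta_0$. Then $\Gamma$ is locally contained in the zero set of a non-zero polynomial in the transition laws of the optimal decisions of the later layers. So $\nu$ involves only these laws. Both $\phi^+$ and $\phi^-$ observe them, and therefore $\kappa^\pm=0$.

Suppose now that $V_{h+1}$ is not constant. Then $F:=V_h(x,\alpha)-V_h(x,\alpha')$ has a non-zero gradient and $\Gamma=\{F=0\}$ locally. The other transition laws of the layers up to $h$ vary freely on this set, so that there is no other tie. On $\{F>0\}$, a control of $\Phi(\theta_0)$ which uses $(x,\alpha')$ with probability $u$ loses $uF$. Its information on $p_{x,\alpha'}$ is $u$ times that of one observation. The control $\phi^+$ observes at no cost all the other laws on which $F$ depends. As the Cram\'er--Rao bound for $p\cdot v$ is $\Var_p(v)$, we get
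\[
\kappa^+=\Var_{p_{x,\alpha'}}(V_{h+1})/|\nabla F|,\qquad\kappa^-=\Var_{p_{x,\alpha}}(V_{h+1})/|\nabla F| .
\]

\emph{Step 3. Integration by parts.} Fix $(x,\alpha)$ and condition on all the other transition laws. Write $p,\bar p,\tau,v$ for $p_{x,\alpha},\bar p_{x,\alpha},\tau_{x,\alpha},V_{h+1}$, and let $\varpi$ be the density of $p$ on the simplex. The decision $\alpha$ is optimal if and only if $p\cdot v\ge\zeta$, where $v$ and $\zeta$ are now fixed. By Step 2 and the coarea formula, $(x,\alpha)$ contributes to the limit in Theorem \ref{t:exact} one half of the expectation of
\begin{equation}\label{e:flux}
\int_{\{p\cdot v=\zeta\}}\frac{\Var_p(v)\,\varpi(p)}{|\nabla(p\cdot v)|}\,dS(p),
\end{equation}
where the gradient and the surface measure $dS$ are taken in the simplex.

We now use the classical Wright--Fisher identity. The vector field $Z_y(p):=p_y(v_y-p\cdot v)$ is tangent to the simplex, $\varpi Z$ has no flux through its boundary, and
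\[
Z\cdot\nabla(p\cdot v)=\Var_p(v),\qquad{\rm div}(\varpi Z)=-\tau\,\varpi\,(p-\bar p)\cdot v .
\]
By the divergence theorem, \eqref{e:flux} equals $\tau\int_{\{p\cdot v\ge\zeta\}}(p-\bar p)\cdot v\,\varpi(p)\,dp$. Summing over $(x,\alpha)$ concludes the proof.
\end{proof}

\end{document}
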